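\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\conf}{\mathrm{conf}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Infinite Pickrell Measures for All Classical Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the ergodic decomposition of Pickrell measures, finite or infinite, for the ten classical series of matrix spaces and for their analogues at every $\beta>0$, with no restriction on the parameters. The decomposing measure is obtained from a hard-edge or Hua--Pickrell point process by adjoining finitely many particles with an explicit density.

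In particular, Theorem 2 solves the problem of Borodin and Olshanski on infinite Hua--Pickrell measures for non-real values of the parameter. We also find the exact rate at which the decomposing measure becomes infinite.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline of the main results}
The Pickrell measure on infinite complex matrices and the Hua--Pickrell measure on infinite Hermitian matrices have, on $n\times n$ corners, densities proportional to
\begin{equation}\label{classical}
\det(1+z^*z)^{-2n-s}\quad\text{and}\quad \det(1+iz)^{-n-s}\det(1-iz)^{-n-\bar s}.
\end{equation}
Here $s\in\R$ in the first case and $s\in\C$ in the second \cite{P1,N,BO}. The measures are infinite for $s\le-1$ and for $\Re s\le-1/2$, respectively, and Borodin and Olshanski \cite{BO} asked for their ergodic decomposition.

For the first family, Theorem 2 of Bufetov \cite{B1} gives the answer, an infinite determinantal measure, when $s$ is not a negative odd integer. The papers \cite{B2} contain the proofs and cover all real $s$; explicit kernels are found in \cite{BQ}. Qiu \cite{Q} solved the problem for the second family with $s$ real. For non-real $s$ with $\Re s>-1/2$ he proved that the Gaussian parameter vanishes. Whether the asymptotic trace is then the principal value sum of the asymptotic eigenvalues is recorded as unknown by Bothner and Wei \cite[\S1.2]{BW}.

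Theorem \ref{main} of Section 4 treats all values of the parameters in both families. It also treats rectangular and Hermitian matrices over $\R$, $\C$ and $\mathbb H$, the four remaining classical series, and the corresponding measures on interlacing arrays for every $\beta>0$. In each case the Gaussian parameter vanishes, the asymptotic trace is a principal value sum, and the asymptotic eigenvalues are distributed according to the measure $\BB^{(p)}$ defined in \eqref{Bdef} below. Informally, only the few largest particles make $\BB^{(p)}$ infinite. Once they are removed, what remains is a known point process with a shifted parameter.

\subsection{Infinite Jacobi and Cauchy ensembles}
Fix $\beta>0$ and put $\theta=\beta/2$. We treat two cases in parallel. In both, $p$ is an arbitrary real number.

In {\it case B} we take $q>0$ and set $E=(0,\infty)$, $d=2$, $b=0$,
\[
W_n^{(p)}(\lambda)=\lambda^{q-1}(1+\lambda)^{-p-q-\beta(n-1)}.
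\]
In {\it case A} we take $b\in\R$ and set $E=\R\setminus\{0\}$, $d=1$,
\[
W_n^{(p)}(\lambda)=(1+\lambda^2)^{-\theta(n-1)-(p+1)/2}\,e^{2b\arctan\lambda}.
\]
Let $\mathcal C_n$ be the set of non-increasing $n$-tuples in $\overline E$, let $\Delta$ be the Vandermonde determinant, and consider on $\mathcal C_n$ the measure
\begin{equation}\label{Mn}
M_n^{(p)}=\mathrm{const}_n\,|\Delta(\lambda)|^\beta\prod_{j=1}^nW_n^{(p)}(\lambda_j)\,d\lambda .
\end{equation}
It is finite exactly when $p>0$, and we then normalize it. The radial parts of \eqref{classical} correspond to $\beta=2$, with $q=1$, $p=s+1$ in case B, and $p=2\Re s+1$, $b=\Im s$ in case A.

For $p>0$ the configuration $\{\lambda_j/n^d\}$ converges in law to a point process $\PP^{(p)}$ on $E$, which is known explicitly.
\begin{itemize}
\item In case B, the variables $1/(1+\lambda_j)$ form a Jacobi ensemble. The points $1/x$ of the limit form the hard-edge process of Ram\'irez and Rider \cite{RR} with parameters $\beta$ and $p/\theta-1$, whatever the value of $q$ \cite{HM,LV}.
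\item In case A, the substitution $\lambda=\cot(\varphi/2)$ gives a circular Jacobi ensemble. The points $2/x$ form the Hua--Pickrell process with parameters $\beta$ and $(p-1)/2-ib$ \cite{AN1,LV}.
\end{itemize}
Li and Valk\'o \cite{LV} also find the limits of the characteristic polynomials. Our concern is mainly with $p\le0$.

\subsection{Construction of the infinite measures}
For a configuration $X$ on $E$ put $\|X\|=\sup_{x\in X}|x|$. Call $X$ {\it balanced} if $\sum x^2<\infty$ and the finite limit
\[
\mathrm{p.v.}\sum_{x\in X}x=\lim_{\eps\to0}\sum_{x\in X,\,|x|>\eps}x
\]
exists. A balanced configuration defines the entire function
\[
\zeta_X(y)=\lim_{\eps\to0}\prod_{x\in X,\,|x|>\eps}(1-xy).
\]
Proposition \ref{gauss} will show that $\PP^{(p)}$-almost every configuration is balanced.

Put $\rho_p(y)=|y|^{p-1}e^{\pi b\sgn y}$, and let $k=k_p$ be the least integer $k\ge0$ with $p+k\beta>0$. Define a measure $\BB^{(p)}$ on configurations by
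\begin{multline}\label{Bdef}
\int F\,d\BB^{(p)}=\int d\PP^{(p+k\beta)}(X)\int\limits_{|y_1|<\dots<|y_k|<1/\|X\|}F\bigl(X\cup\{y_1^{-1},\dots,y_k^{-1}\}\bigr)\\
\times|\Delta(y)|^\beta\prod_{i=1}^k\rho_p(y_i)\,|\zeta_X(y_i)|^\beta\,dy ,
\end{multline}
where the $y_i$ range over $E$. For $p>0$ this means $\BB^{(p)}=\PP^{(p)}$.

To describe the growth of $\BB^{(p)}$, set $e_j=-jp-\theta j(j-1)$ and
\[
J_j(R)=\int\limits_{1<|t_1|<\dots<|t_j|<R}|\Delta(t)|^\beta\prod_{i=1}^j\rho_p(t_i)\,dt,\qquad J_j=J_j(\infty),
\]
with $t_i\in E$ and $J_0=1$. Let $\varsigma=1$ in case B and $\varsigma=2\cosh\pi b$ in case A.

\begin{theorem}\label{growth}
Let $p\le0$, $k=k_p$ and $m(R)=\BB^{(p)}(\|X\|\le R)$. Then $0<m(R)<\infty$ for every $R>0$. Let $\PP_R$ be the normalized restriction of $\BB^{(p)}$ to $\{\|X\|\le R\}$.
\begin{enumerate}
\item As $R\to\infty$,
\[
m(R)\sim\begin{cases}J_k\,R^{e_k}&\text{if }p+(k-1)\beta<0,\\ \varsigma J_{k-1}\,R^{e_k}\log R&\text{if }p+(k-1)\beta=0,\end{cases}
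\]
and the constants are finite and positive.
\item Under $\PP_R$, as $R\to\infty$, the $k$ particles of largest modulus escape to infinity in probability. The law of the remaining particles converges to $\PP^{(p+k\beta)}$ in total variation.
\item If $\beta=2$, then $\PP_R$ is determinantal on $E\cap[-R,R]$, with kernel
\[
\frac{\sqrt{\rho_{-p}(x)\rho_{-p}(x')}}{m(R)}\int_{\|X\|\le R}\zeta_X(1/x)\,\zeta_X(1/x')\,d\BB^{(p+2)}(X).
\]
\end{enumerate}
\end{theorem}

{\bf Remark.} By (3), for $\beta=2$ the measure $\BB^{(p)}$ is an infinite determinantal measure in the sense of \cite{B1}, for non-real $s$ as well. For complex square matrices, the logarithm in (1) appears exactly at the values $s=-1,-3,\dots$ excluded in \cite{B1}, and (2) strengthens the weak convergence of induced processes proved in \cite{B2}.

\subsection{Organization of the paper}
In Section 2 we derive a loop equation which is valid for infinite ensembles and which controls the Gaussian parameter and the trace. Testing a loop equation against powers of the Stieltjes transform is a device of Bourgade, Mody and Pain \cite{BMP}. Earlier principal value formulas, for real parameters, are in \cite{Q,VV}.

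In Section 3 we construct the Pickrell measures and decompose them, following the approach of Olshanski and Vershik \cite{OV}. We show that the ergodic components are finite; for complex matrices this is a theorem of Bufetov \cite{B3}.

In Section 4 we prove a recurrence relation in $p$ and deduce both theorems. For $\beta=2$, conditioning on the largest particle appears in the skew-product description in \cite{B2}, and the shift of the parameter under Palm measures is studied in \cite{B4}. A related formula for the correlation functions of $\mathrm{Sine}_\beta$ is due to Assiotis and Najnudel \cite{AN2}.

\section{Characteristic Polynomials of Infinite Ensembles}

\subsection{The Pickrell set}
Let $\Omega$ be the set of triples $\omega=(\gamma,\delta,X)$, where $\gamma,\delta\in\R$ and $X$ is a configuration on $E$, such that
\[
\delta\ge\sum x^2\quad\text{(case A)},\qquad \gamma\ge\sum x,\quad \delta=\sum x^2\quad\text{(case B)}.
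\]
The {\it Gaussian parameter} $\tilde\gamma$ is $\delta-\sum x^2$ in case A and $\gamma-\sum x$ in case B. Convergence in $\Omega$ means convergence of $\gamma$, of $\delta$, and, for each $j$, of the $j$-th largest positive particle and the $j$-th smallest negative particle. A missing particle counts as $0$. Put
\[
N(\omega)=\delta+\theta\gamma^2\quad\text{(case A)},\qquad N(\omega)=\gamma\quad\text{(case B)}.
\]
The sets $\{N\le R\}$ are compact. The function
\[
\zeta_\omega(y)=e^{-\gamma y-\delta y^2/2}\prod_{x\in X}(1-xy)e^{xy+x^2y^2/2}
\]
is continuous on $\Omega\times\C$, because the $j$-th largest modulus of a particle is at most $\sqrt{\delta/j}$. For the same reason the power sums $\gamma,\delta,\sum x^3,\sum x^4,\dots$ are continuous. They determine $\zeta_\omega$, and hence $\omega$.

Let $\Omega^0$ consist of those $\omega$ for which $X$ is balanced, $\gamma=\mathrm{p.v.}\sum x$ and $\delta=\sum x^2$. On $\Omega^0$ we have $\tilde\gamma=0$ and $\zeta_\omega=\zeta_X$, and the map $\conf(\omega)=X$ is injective.

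For $\lambda\in\mathcal C_n$ put $x_j=\lambda_j/n^d$ and
\[
\omega_n(\lambda)=\Bigl(\sum x_j,\ \sum x_j^2,\ \{x_j:x_j\ne0\}\Bigr).
\]
Let $\nu_n^{(p)}$ be the image of $M_n^{(p)}$ under $\omega_n$.

For $\Im z>0$ define $H_\omega(z)=-\zeta_\omega'(z)/\zeta_\omega(z)$ in case A and $H_\omega(z)=-z\zeta_\omega'(z^2)/\zeta_\omega(z^2)$ in case B. These functions are continuous in $\omega$, and
\begin{equation}\label{herg}
\begin{aligned}
H_\omega(z)&=\gamma+\tilde\gamma z+\sum_{y=1/x}\Bigl(\frac1{y-z}-\frac1y\Bigr)&&\text{(case A)},\\
H_\omega(z)&=\tilde\gamma z+\frac12\sum_{y=1/\sqrt x}\Bigl(\frac1{y-z}+\frac1{-y-z}\Bigr)&&\text{(case B)}.
\end{aligned}
\end{equation}
In particular, $\Im H_\omega\ge0$.

\subsection{The loop equation}

\begin{proposition}\label{loop}
Let $K\ge0$ be such that $\chi=(1+N)^{-K}$ is $\nu_n^{(p)}$-integrable, and let $\E_n$ denote expectation under the normalized measure $\chi\nu_n^{(p)}$. For $1\le w\le\sqrt{n/2}$ put $H=H_\omega(iw)$ and $\alpha=1-w^2/n^2$. Then
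\[
(\E_n|H|^l)^{1/l}\le C\sqrt l\quad(l\ge1),\qquad \E_n|\alpha H^2+1|^2\le Cw^{-2},
\]
where $C$ depends only on $\beta,p,q,b,K$.
\end{proposition}

\begin{proof}
Put $\eps=1/n$, so that $\eps w^2\le1/2$ and $\alpha\ge3/4$. Take $z=iw$, $\iota=1$ in case A, and $z=-w^2$, $\iota=iw$ in case B. Set
\[
r(x)=\frac1{1-zx},\qquad g(x)=xr(x),\qquad G=\sum g(x_j),
\]
\[
S=\eps\sum r(x_j)=1+\eps zG.
\]
Then $H=\iota G$, $|r|\le1$ and $|zg|\le1$. Also
\begin{equation}\label{ward}
|z|\sum|g(x_j)|^2\le|G| ;
\end{equation}
in case A the left side equals $\Im G$.

We integrate by parts along $D=\iota\sum v(x_j)\partial_j$, where
\[
v=(x^2+\eps^2)r\quad\text{(case A)},\qquad v=x(x+\eps^2)r\quad\text{(case B)}.
\]
Let $\Phi$ be the density of $(x_1,\dots,x_n)$ under $M_n^{(p)}$, and put $\mathcal J=\Phi^{-1}\sum\partial_j(v(x_j)\Phi)$. Terms involving $\Delta$ give divided differences of $v$. Since $x^2r=(g-x)/z$ and the divided difference of $g$ is $r(x)r(x')$, we have
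\[
\frac{v(x)-v(x')}{x-x'}=\frac{r(x)r(x')-1}{z}+\eps^2r(x)r(x')\cdot\begin{cases}z&\text{(A)},\\1&\text{(B)}.\end{cases}
\]
Sum this over all ordered pairs of particles and add the logarithmic derivative of the weight. The terms proportional to $nG$ cancel, and we obtain
\begin{align*}
\mathcal J&=\theta z(G^2+S^2)+(2\theta-p-1)G+2bS+(1-\theta)\textstyle\sum v'(x_j)&&\text{(A)},\\
\mathcal J&=\theta(zG^2+S^2)+(2\theta-p-1)G+(q-1)\eps S+(1-\theta)\textstyle\sum v'(x_j)&&\text{(B)}.
\end{align*}
Here $v'=2g+zg^2+\eps^2zr^2$ in case A and $v'=2g+zg^2+\eps^2r^2$ in case B. Using \eqref{ward} and expanding $S^2$, we find in both cases
\begin{equation}\label{div}
\iota\mathcal J=i\theta w(\alpha H^2+1)+O(1+|H|).
\end{equation}

Next, $g'=r^2$, and $|v||r|^2$ is at most $|g|^2+\eps^2$ in case A and $g^2+\eps^2g$ in case B. So \eqref{ward} gives
\[
|DH|,\ |D\bar H|\le2(1+|H|)/w .
\]
In case A we have $D\gamma=(G-\gamma)/z+\eps S$ and $|D\delta|\le2(\delta+\eps)/w$. In case B we have $|D\gamma|\le(\gamma+\eps)/w$. Therefore $D\log\chi=O(1+|H|)$.

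For a polynomial $\phi$ in $H$ and $\bar H$, integration by parts gives
\[
\E_n\bigl[D\phi+\phi\,(\iota\mathcal J+D\log\chi)\bigr]=0 .
\]
There are no boundary terms. Indeed, $v(x_j)\Phi$ is locally absolutely continuous in $x_j$ and, in case B, vanishes at $x_j=0$. For fixed $n,w$ the integrand is bounded, and $v(x)=O(1+|x|)$, so a smooth cutoff at infinity can be removed by dominated convergence. By \eqref{div},
\begin{equation}\label{loopeq}
\bigl|\E_n(\alpha H^2+1)\phi\bigr|\le C\,\E_n\Bigl[(1+|H|)\Bigl(\frac{|\phi|}{w}+\frac{|\nabla\phi|}{w^2}\Bigr)\Bigr].
\end{equation}

Take $\phi=\bar H^2|H|^{2l}$ with an integer $l\ge0$, and let $L$ be the $L_{2l+4}$-norm of $H$. If $L\ge1$, then \eqref{loopeq} and H\"older's inequality give
\[
\tfrac34L^{2l+4}\le C\bigl(L^{2l+3}+(l+1)L^{2l+2}\bigr).
\]
Hence $L\le C\sqrt{l+1}$, which is the first bound. Now take $\phi=\alpha\bar H^2+1$. The $L_2$-norm $L'$ of $\phi$ satisfies $L'^2\le CL'/w+C/w^2$, which is the second bound.
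\end{proof}

\subsection{A Tauberian lemma}

\begin{lemma}\label{taub}
Suppose that $H_\omega(iw)\to i$ as $w\to\infty$ through the integers. Then $\omega\in\Omega^0$ and $X$ is infinite. More precisely, as $j\to\infty$, the $j$-th largest particle is asymptotic to $4/(\pi j)^2$ in case B. In case A the $j$-th positive and negative particles are asymptotic to $\pm1/(\pi j)$.
\end{lemma}

\begin{proof}
By the Schwarz--Pick lemma the convergence holds through all real $w$. By Vitali's theorem, $H_\omega(wz)\to i$ locally uniformly in the upper half-plane.

Let $\tau_w$ be the measure $w^{-1}\sum\delta_{y/w}$ in case A and $(2w)^{-1}\sum\delta_{\pm y/w}$ in case B, with $y$ as in \eqref{herg}. By the continuity theorem for Nevanlinna representations,
\[
\frac{\tau_w(du)}{1+u^2}+\tilde\gamma w\,\delta_\infty\longrightarrow\frac{du}{\pi(1+u^2)}
\]
weakly on $\R\cup\{\infty\}$. Thus $\tilde\gamma=0$, and the masses $\tau_w((0,1))$ and $\tau_w((-1,0))$ tend to $1/\pi$. This gives the asymptotics of the particles and settles case B.

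In case A put $f(u)=u/(1+u^2)-u^{-1}\mathbf 1_{|u|\ge1}$. By \eqref{herg},
\[
\gamma-\sum_{|x|>1/w}x=\Re H_\omega(iw)-\int f\,d\tau_w .
\]
The function $(1+u^2)f(u)$ is bounded and odd, and it is continuous on $\R\cup\{\infty\}$ except at $\pm1$. So both terms on the right tend to zero.
\end{proof}

\section{Invariant Measures on Spaces of Infinite Matrices}

\subsection{Corners and central measures}
Given $a_1\ge\dots\ge a_m$ and positive weights $\theta_1,\dots,\theta_m$, let $\xi_j$ be independent gamma variables with shapes $\theta_j$. The {\it Dixon--Anderson law} is the law of the $m-1$ roots $a'_i$ of $\sum_j\xi_j\prod_{l\ne j}(t-a_l)$. For distinct $a_j$ its density on the interlacing set is, up to a factor depending only on the weights,
\begin{equation}\label{DA}
|\Delta(a')|\prod_{j<l}|a_j-a_l|^{1-\theta_j-\theta_l}\prod_{i,j}|a'_i-a_j|^{\theta_j-1};
\end{equation}
see \cite[\S4.2]{F}.

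Define a Markov kernel $\Lambda_n$ from $\mathcal C_{n+1}$ to $\mathcal C_n$ as follows. Given $\lambda'$, draw $\mu$ from the Dixon--Anderson law with points $\lambda'$ and all weights $\theta$. In case A put $\lambda=\mu$. In case B draw $\lambda$ from the Dixon--Anderson law with points $(\mu,0)$ and weights $(\theta,\dots,\theta,q)$; compare \cite{KS}.

Let $C_\kappa$ be the Jack polynomials with parameter $1/\theta$, normalized by $\sum_{|\kappa|=l}C_\kappa=(\sum\lambda_j)^l$. They have non-negative coefficients. Put $[a]_\kappa=\prod_i(a-\theta(i-1))_{\kappa_i}$, and recall that $C_\kappa(1^n)/[\theta n]_\kappa$ does not depend on $n$. Set
\[
c_\kappa(n)=[\theta n]_\kappa\quad\text{(A)},\qquad c_\kappa(n)=[\theta n]_\kappa\,[\theta(n-1)+q]_\kappa\quad\text{(B)}.
\]
If $\kappa$ has at most $n$ parts, then
\begin{equation}\label{jack}
\int C_\kappa(\lambda)\,\Lambda_n(\lambda',d\lambda)=\frac{c_\kappa(n)}{c_\kappa(n+1)}\,C_\kappa(\lambda').
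\end{equation}
In case A this is the integral formula of Okounkov and Olshanski \cite{OO}. In case B the second step must contribute the factor $[\theta(n-1)+q]_\kappa/[\theta n+q]_\kappa$. For $q=\theta m$ with $m\in\mathbb N$, this is case A applied to $(\mu,0^m)$. It follows for all $q$, because moments of Dirichlet distributions are rational in $q$.

Consider sequences $(\lambda^{(n)})\in\prod_n\mathcal C_n$. Let $\mathcal F_n$ be the $\sigma$-algebra generated by $\lambda^{(n)},\lambda^{(n+1)},\dots$, and write $\omega_n=\omega_n(\lambda^{(n)})$. A measure on sequences is {\it central} if, for all large $n$, it is $\sigma$-finite on $\mathcal F_n$ and, given $\mathcal F_n$, the lower rows are generated by $\Lambda_{n-1},\dots,\Lambda_1$. It is {\it ergodic} if it is trivial on $\bigcap\mathcal F_n$.

The ten classical series of matrix spaces $V_n$ are the following.
\begin{center}
\begin{tabular}{lccc}
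$V_n$&case&$\beta$&$q$\\\hline
Hermitian $n\times n$ over $\R,\C,\mathbb H$&A&$1,2,4$&\\
$n\times(n+m)$ over $\R,\C,\mathbb H$&B&$1,2,4$&$\theta(m+1)$\\
complex symmetric $n\times n$&B&$1$&$1$\\
complex antisymmetric, size $2n$ or $2n+1$&B&$4$&$1$ or $3$\\
real antisymmetric, size $2n$ or $2n+1$&B&$2$&$1/2$ or $3/2$\\
quaternionic anti-Hermitian $n\times n$&B&$2$&$3/2$
\end{tabular}
\end{center}
The group $K_n$ is the full orthogonal, unitary or compact symplectic group. It acts by $uzu^*$, or by $uzu^t$ in the complex symmetric and antisymmetric series. For rectangular matrices, $K_n$ is a product of two such groups acting on the two sides.

The orbit of $z$ is determined by its radial part $\lambda(z)\in\mathcal C_n$. This consists of the eigenvalues in case A and the squared singular values in case B; for antisymmetric matrices each pair is counted once. Lebesgue measure has radial part proportional to $|\Delta|^\beta d\lambda$ in case A and to $|\Delta|^\beta\prod\lambda_j^{q-1}d\lambda$ in case B.

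\begin{lemma}\label{corner}
If $z$ is uniformly distributed on the $K_{n+1}$-orbit with radial part $\lambda'$, then the radial part of its corner in $V_n$ has law $\Lambda_n(\lambda',\cdot)$.
\end{lemma}

\begin{proof}
Case A is \cite[Proposition 1.7]{AN1}. In case B normalize the inner product by $\langle z,z\rangle=\sum\lambda_j(z)$. The Fourier transform of an orbital measure is a Bessel function of type B \cite{dJ}, with the expansion \cite{BF}
\[
\int_{K_n}e^{i\langle uz,\tilde z\rangle}du=\sum_\kappa\frac{(-1/4)^{|\kappa|}\,C_\kappa(\lambda(z))\,C_\kappa(\lambda(\tilde z))}{|\kappa|!\,[\theta(n-1)+q]_\kappa\,C_\kappa(1^n)} .
\]
Apply this at level $n+1$ with $\tilde z\in V_n$, and at level $n$ to the corner of $z$. Comparing coefficients of $C_\kappa(\lambda(\tilde z))$ shows that the radial part of the corner satisfies \eqref{jack}. Its law has compact support, so these moments determine it.
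\end{proof}

Let $V_\infty=\varprojlim V_n$ and $K_\infty=\bigcup K_n$. By Lemma \ref{corner}, a $K_\infty$-invariant measure on $V_\infty$ whose projections to $V_n$ are locally finite for large $n$ induces a central measure. It is determined by that central measure.

\subsection{Pickrell measures}
Fix $n_0\ge2$ with $p+\theta(n_0-1)>2$. For $\lambda\in\mathcal C_n$ put $T(\lambda)=n+n^2N(\omega_n(\lambda))$. Thus $T=\sum(1+\lambda_j)$ in case B, and $T=\sum(1+\lambda_j^2)+\theta(\sum\lambda_j)^2$ in case A.

\begin{proposition}\label{forward}
The constants in \eqref{Mn} can be chosen so that, for $n\ge n_0$,
\[
M_{n+1}^{(p)}(d\lambda')\,\Lambda_n(\lambda',d\lambda)=M_n^{(p)}(d\lambda)\,\Pi_n(\lambda,d\lambda')
\]
with Markov kernels $\Pi_n$. These kernels satisfy
\begin{equation}\label{drift}
\int T(\lambda')\,\Pi_n(\lambda,d\lambda')\le\Bigl(1+\frac2n+\frac C{n^2}\Bigr)T(\lambda)+C .
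\end{equation}
\end{proposition}

\begin{proof}
We use a standard change of variables \cite[Chapter 4]{F}. Fix $a_1>\dots>a_m$. The identity
\begin{equation}\label{frac}
\frac{\prod_i(t-a'_i)}{\prod_j(t-a_j)}=1-\sum_j\frac{\xi_j}{t-a_j},\quad\text{respectively}\quad t-h-\sum_j\frac{\xi_j}{t-a_j},
\end{equation}
parametrizes the tuples $a'_1>a_1>a'_2>\cdots$ of length $m$ by $\xi\in(0,\infty)^m$, respectively those of length $m+1$ by $(h,\xi)\in\R\times(0,\infty)^m$. We have $\xi_j=\prod_i|a_j-a'_i|/\prod_{l\ne j}|a_j-a_l|$, and the Jacobian is $|\Delta(a')/\Delta(a)|$. Hence $\prod\xi_j^{\theta_j-1}d\xi$, multiplied by $dh$ in the second case, equals the expression \eqref{DA} times $da'$.

Write $U=\sum u_j$. For $c>0$, the density proportional to $\prod u_j^{\theta_j-1}(1+U)^{-c-\sum\theta_j}$ is that of $(\Gamma_j/\Gamma)_j$, where $\Gamma_j,\Gamma$ are independent gamma variables with shapes $\theta_j,c$. If $c=\theta n+O(1)$ and $c>2$, then the coordinates of shape $\theta$ satisfy
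\begin{equation}\label{umom}
\E u_j=n^{-1}+O(n^{-2}),\qquad \E u_iu_j=O(n^{-2}).
\end{equation}

{\it Case B.} Apply the first form of \eqref{frac} to $(a,a')=(\lambda,\mu)$ and to $(a,a')=((\mu,0),\lambda')$. Put $\xi_j=(1+a_j)u_j$ in the first instance and $\xi_j=(1+a_j)u'_j$ in the second. Setting $t=-1$ gives
\[
\prod(1+\mu_j)=(1+U)\prod(1+\lambda_j),\qquad\prod(1+\lambda'_j)=(1+U')\prod(1+\mu_j).
\]
By \eqref{DA}, the joint density of $(\lambda,u,u')$ is therefore proportional to
\[
|\Delta(\lambda)|^\beta\prod_{j\le n}W_n^{(p)}(\lambda_j)\cdot\frac{\prod_{j\le n}u_j^{\theta-1}}{(1+U)^{p+q+\theta(2n-1)}}\cdot\frac{(u'_{n+1})^{q-1}\prod_{j\le n}(u'_j)^{\theta-1}}{(1+U')^{p+q+2\theta n}} .
\]
The last two factors are integrable, with $c=p+q+\theta(n-1)$ and $c=p+\theta n$. This defines $\Pi_n$. At each step $\sum a'_i=\sum a_j+\sum\xi_j$, so
\[
\E T(\lambda')=(1+\E u_1)(1+\E u'_1)T(\lambda)+1+\E u'_{n+1}.
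\]
Now \eqref{umom} gives \eqref{drift}.

{\it Case A.} Apply the second form of \eqref{frac} to $(\lambda,\lambda')$, and put
\[
\xi_j=(1+\lambda_j^2)u_j,\qquad h=\sum u_j\lambda_j+(1+U)\tau .
\]
Setting $t=i$ gives $\prod(1+i\lambda'_j)=(1+U)(1+i\tau)\prod(1+i\lambda_j)$. By interlacing, $\sum\arctan\lambda'_j-\sum\arctan\lambda_j$ lies in $(-\pi/2,\pi/2)$, so it equals $\arctan\tau$. The joint density of $(\lambda,u,\tau)$ is therefore proportional to
\[
|\Delta(\lambda)|^\beta\prod_{j\le n}W_n^{(p)}(\lambda_j)\cdot\frac{\prod_{j\le n}u_j^{\theta-1}}{(1+U)^{p+2\theta n}}\cdot W_{n+1}^{(p)}(\tau).
\]
The last two factors are integrable, with $c=p+\theta n$, and this defines $\Pi_n$. Integration by parts gives
\[
\E\tau=\frac{2b}{2\theta n+p-1},\qquad\E\tau^2=\frac{1+2b\,\E\tau}{2\theta n+p-2}.
\]
With \eqref{umom}, we get $\E h=\E u_1\sum\lambda_j+O(1/n)$ and $\E h^2\le CT(\lambda)/n^2$. Finally,
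\[
\sum\lambda'_j=\sum\lambda_j+h,\qquad\sum\lambda_j'^2=\sum\lambda_j^2+h^2+2\sum\xi_j .
\]
These relations and the bound $|\sum\lambda_j|/n\le1+CT(\lambda)/n^2$ give \eqref{drift}.
\end{proof}

Start from $M_{n_0}^{(p)}$, and generate the higher rows by the kernels $\Pi_n$ and the lower rows by the kernels $\Lambda_n$. We obtain a central measure $\mm^{(p)}$ with marginals $M_n^{(p)}$, $n\ge n_0$.

For the ten series, let $\mu_n^{(p)}$ be the invariant measure on $V_n$ with radial part $M_n^{(p)}$. These measures are consistent, by Lemma \ref{corner} and Proposition \ref{forward}. Kolmogorov's theorem, applied over bounded subsets of $V_{n_0}$, yields the invariant {\it Pickrell measure} $\mu^{(p)}$ on $V_\infty$. It includes both families \eqref{classical}. For $p\le0$, the measures $\mm^{(p)}$ and $\mu^{(p)}$ are defined up to a positive factor.

\subsection{Classification of ergodic measures}
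For matrices the classification goes back to Pickrell \cite{P2} and to Olshanski and Vershik \cite{OV}. We need only the following statement.

\begin{proposition}\label{class}
Suppose that, under a central probability measure, $\limsup N(\omega_n)$ is almost surely bounded by a constant. Then $\omega_n$ converges almost surely. For each $\omega\in\Omega$ there is at most one central probability measure $\eta_\omega$ under which $\omega_n\to\omega$ almost surely.
\end{proposition}

\begin{proof}
Case A is contained in the description of the boundary by Assiotis and Najnudel \cite{AN1}. In case B the corresponding limits of Bessel functions are found in \cite{BR}; we give a direct argument.

For $|\kappa|=l$ we have $c_\kappa(n)\sim(\theta n)^{2l}$. For fixed $m$ we have $c_\kappa(m)\le C^l\,l!^2$. By \eqref{jack} and the positivity of the $C_\kappa$,
\[
\limsup_{n\to\infty}\E\bigl[(\tr\lambda^{(m)})^l\,\big|\,\mathcal F_n\bigr]\le C^l\,l!^2 ,
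\]
where $\tr\lambda=\sum\lambda_j$. Applying the reverse martingale theorem to truncations, we get $\E(\tr\lambda^{(m)})^l\le C^l\,l!^2$.

Thus $C_\kappa(\lambda^{(n)})/c_\kappa(n)$ is an integrable reverse martingale, and it converges almost surely and in $L_1$. All power sums of $\omega_n$ therefore converge. By compactness, so does $\omega_n$.

If the limit is a constant $\omega$, then $\E C_\kappa(\lambda^{(m)})=c_\kappa(m)\theta^{-2|\kappa|}C_\kappa(\omega)$, where $C_\kappa(\omega)$ is evaluated through power sums. These numbers determine all moments of the vector $(\pm(\lambda_j^{(m)})^{1/2})_j$ with random signs and random order. That vector has a finite exponential moment, so the law of $\lambda^{(m)}$ is determined.
\end{proof}

By uniqueness, $\eta_\omega$ is ergodic. For the ten series there is likewise at most one invariant probability measure on $V_\infty$ under which $\omega_n\to\omega$. It is ergodic, and we also denote it by $\eta_\omega$.

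\begin{proposition}\label{decomp}
The limit $\omega_\infty=\lim\omega_n$ exists $\mm^{(p)}$-almost everywhere. The image $\nu^{(p)}$ of $\mm^{(p)}$ under $\omega_\infty$ is finite on compact sets, and
\begin{equation}\label{ergdec}
\mm^{(p)}=\int_\Omega\eta_\omega\,d\nu^{(p)}(\omega).
\end{equation}
For the ten series the same formula holds for $\mu^{(p)}$. Moreover, $\nu_n^{(p)}\to\nu^{(p)}$ vaguely, and there are constants $C,K_0$ such that
\begin{equation}\label{poly}
\nu_n^{(p)}(N\le R)\le C(1+R)^{K_0}\qquad(n\ge n_0,\ R>0).
\end{equation}
\end{proposition}

\begin{proof}
Put $Y_n=1+T(\lambda^{(n)})/n^2$. By \eqref{drift}, given the rows up to $n$, the expectation of $Y_{n+1}$ is at most $(1+C/n^2)Y_n$. Condition on $\lambda^{(n_0)}$ and apply the supermartingale convergence theorem. It follows that $N(\omega_n)$ has a finite limit almost everywhere.

The function $n^2N(\omega_n(\lambda))$ is $C_{(1)}(\lambda)$ in case B and a fixed multiple of $C_{(2)}(\lambda)$ in case A. The corresponding $c_\kappa(n)$ is of order $n^2$. Hence \eqref{jack} gives
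\begin{equation}\label{back}
\E[N(\omega_{n_0})\mid\mathcal F_n]\le C_1N(\omega_n).
\end{equation}
By Markov's inequality, $\nu_n^{(p)}(N\le R)\le2\nu_{n_0}^{(p)}(N\le2C_1R)$. The right side grows polynomially by \eqref{Mn}, which proves \eqref{poly}.

The tail sets $\{\lim N(\omega_n)<R\}$ exhaust the space up to a null set. They have finite measure by \eqref{poly} and Fatou's lemma. The restriction of $\mm^{(p)}$ to each of them is central, so $\omega_\infty$ exists by Proposition \ref{class}. The function $\omega_\infty$ is measurable with respect to every $\mathcal F_n$. The conditional measures given $\omega_\infty=\omega$ are therefore central, and so they equal $\eta_\omega$ for almost every $\omega$. This proves \eqref{ergdec}. On $V_\infty$ the same sets and the function $\omega_\infty$ are $K_\infty$-invariant, and the same argument applies.

Let $F$ be continuous and supported in $\{N\le R\}$. On the set $\{N(\omega_{n_0})\le L\}$, which has finite measure, $F(\omega_n)\to F(\omega_\infty)$ in $L_1$. By \eqref{back} and \eqref{poly}, the integral of $|F(\omega_n)|$ over the complement is $O(1/L)$, uniformly in $n$. Letting $L\to\infty$ proves the vague convergence.
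\end{proof}

The {\it decomposing measure} $\nu^{(p)}$ is uniquely determined by \eqref{ergdec}, since $\omega_\infty=\omega$ holds $\eta_\omega$-almost surely.

\section{Ergodic Decomposition of Infinite Pickrell Measures}

\subsection{The Gaussian parameter and the trace}
Put $\Omega(R)=\{\omega:\|X\|\le R\}$ and $\nu_\infty^{(p)}=\nu^{(p)}$.

\begin{proposition}\label{gauss}
For every $p\in\R$, $\nu^{(p)}$-almost every $\omega$ satisfies the hypothesis of Lemma \ref{taub}. For all $t,R>0$,
\begin{equation}\label{expo}
\sup_{n_0\le n\le\infty}\int_{\Omega(R)}e^{t|H_\omega(i)|}\,d\nu_n^{(p)}<\infty .
\end{equation}
If $p>0$, then \eqref{expo} holds with $\Omega$ in place of $\Omega(R)$.
\end{proposition}

\begin{proof}
Take $K=0$ if $p>0$, and $K=K_0+1$ otherwise. By \eqref{poly}, the integrals $\int\chi\,d\nu_n^{(p)}$ are bounded. Proposition \ref{loop} and vague convergence give
\[
\int|H_\omega(iw)^2+1|^2\chi\,d\nu^{(p)}\le\frac C{w^2},\qquad\sup_{n_0\le n\le\infty}\int e^{t|H_\omega(i)|}\chi\,d\nu_n^{(p)}<\infty .
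\]
Summing the first bound over $w\in\mathbb N$ shows that $H_\omega(iw)^2\to-1$ almost everywhere. Since $\Im H_\omega\ge0$, we get $H_\omega(iw)\to i$.

By \eqref{herg},
\begin{equation}\label{Hi}
\begin{aligned}
H_\omega(i)&=\gamma-\sum\frac{x^3}{1+x^2}+i\Bigl(\tilde\gamma+\sum\frac{x^2}{1+x^2}\Bigr)&&\text{(A)},\\
H_\omega(i)&=i\Bigl(\tilde\gamma+\sum\frac x{1+x}\Bigr)&&\text{(B)}.
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{control}
|\gamma|+\delta\le C_R|H_\omega(i)|\quad\text{on }\Omega(R).
\end{equation}
On $\Omega(R)$ the function $1/\chi$ is thus bounded by a polynomial in $|H_\omega(i)|$, and \eqref{expo} follows.
\end{proof}

\subsection{A recurrence relation for the decomposing measures}
Write $\omega\oplus x=(\gamma+x,\delta+x^2,X\cup\{x\})$, so that $\zeta_{\omega\oplus x}(y)=(1-xy)\zeta_\omega(y)$.

\begin{proposition}\label{palm}
For every $p\in\R$ there is $c\in(0,\infty)$ such that, for all Borel $f\ge0$ on $E\times\Omega$,
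\begin{equation}\label{palmeq}
\int\sum_{x\in X}f(x,\omega)\,d\nu^{(p)}=c\int\!\!\int_Ef(x,\omega\oplus x)\,\rho_{-p}(x)\,|\zeta_\omega(1/x)|^\beta\,dx\,d\nu^{(p+\beta)}(\omega).
\end{equation}
\end{proposition}

\begin{proof}
Observe that $W_n^{(p)}=W_{n-1}^{(p+\beta)}$. Let $\hat\nu_n$ be the image of $M_{n-1}^{(p+\beta)}$ under rescaling by $n^{-d}$ instead of $(n-1)^{-d}$. Dilations act continuously on $\Omega$, so $\hat\nu_n\to\nu^{(p+\beta)}$ vaguely. Separating one particle in \eqref{Mn}, we obtain
\begin{equation}\label{palmn}
\int\sum_{x\in X}f(x,\omega)\,d\nu_n^{(p)}=c_n\int\!\!\int_Ef(x,\omega\oplus x)\,\varrho_n(x)\,|\zeta_\omega(1/x)|^\beta\,dx\,d\hat\nu_n(\omega).
\end{equation}
Here $c_n>0$, and $\varrho_n(x)$ is the following multiple of $|x|^{\beta(n-1)}W_n^{(p)}(n^dx)$:
\begin{align*}
\varrho_n(x)&=|x|^{-p-1}\bigl(1+(nx)^{-2}\bigr)^{-\theta(n-1)-(p+1)/2}e^{2b\arctan nx}&&\text{(A)},\\
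\varrho_n(x)&=x^{-p-1}\bigl(1+(n^2x)^{-1}\bigr)^{-p-q-\beta(n-1)}&&\text{(B)}.
\end{align*}
In both cases $\varrho_n\to\rho_{-p}$ locally uniformly on $E$.

Let $f$ be continuous with compact support. Then $\sum_{x\in X}f(x,\omega)$ and $f(x,\omega\oplus x)$ are also continuous with compact support. By Proposition \ref{decomp}, the two integrals in \eqref{palmn} converge to those in \eqref{palmeq}.

By Proposition \ref{gauss}, $\nu^{(p)}$-almost every configuration is non-empty. Both limits are therefore positive for a suitable $f\ge0$, and so $c_n\to c\in(0,\infty)$. The two sides of \eqref{palmeq} are thus equal Radon measures on $E\times\Omega$.
\end{proof}

The right side of \eqref{palmeq} is absolutely continuous in $x$. Hence, $\nu^{(p)}$-almost everywhere, the particles have distinct moduli, and none has modulus equal to a given number $R$.

Take $f(x,\omega)=F(\omega)\mathbf 1_{|x|=\|X\|}$ in \eqref{palmeq}, substitute $y=1/x$, and repeat this $j$ times. Since
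\[
\prod_{i\le j}\rho_{p+(i-1)\beta}(y_i)\prod_{i<l}|1-y_i/y_l|^\beta=|\Delta(y)|^\beta\prod_{i\le j}\rho_p(y_i),
\]
we obtain, for every $j\ge1$ and with a constant $c_{p,j}\in(0,\infty)$,
\begin{multline}\label{iter}
\int F\,d\nu^{(p)}=c_{p,j}\int d\nu^{(p+j\beta)}(\omega)\int\limits_{|y_1|<\dots<|y_j|<1/\|X\|}F(\omega\oplus y_1^{-1}\oplus\dots\oplus y_j^{-1})\\
\times|\Delta(y)|^\beta\prod_{i=1}^j\rho_p(y_i)\,|\zeta_\omega(y_i)|^\beta\,dy .
\end{multline}

\subsection{The main result}

\begin{theorem}\label{main}
Let $\beta>0$ and $p\in\R$, and let $q>0$ in case B, $b\in\R$ in case A. Let $\nu^{(p)}$ be the decomposing measure \eqref{ergdec} of $\mm^{(p)}$ or, for any of the ten classical series, of the Pickrell measure $\mu^{(p)}$. Then:
\begin{enumerate}
\item The measure $\nu^{(p)}$ is concentrated on $\Omega^0$. That is, almost everywhere,
\[
\tilde\gamma=0,\qquad\gamma=\lim_{\eps\to0}\sum_{x\in X,\,|x|>\eps}x .
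\]
The particles are simple and have the asymptotics stated in Lemma \ref{taub}.
\item The map $\conf$ is an isomorphism from $\nu^{(p)}$ to the measure $\BB^{(p)}$ of \eqref{Bdef}, up to the choice of a positive factor when $p\le0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition \ref{gauss}, Lemma \ref{taub} and the observation after Proposition \ref{palm}. In particular, $\conf$ is injective and $\zeta_\omega=\zeta_X$ on a set of full measure.

For $p>0$, the almost sure convergence $\omega_n\to\omega_\infty$ shows that $\conf_*\nu^{(p)}=\PP^{(p)}$. For $p\le0$, apply this to the parameter $p+k_p\beta$. Formula \eqref{iter} with $j=k_p$ then becomes \eqref{Bdef}, up to the factor $c_{p,j}$.
\end{proof}

{\bf Remark.} In case B the answer does not depend on $q$. For complex square matrices, uniqueness of the decomposing measure shows that $\BB^{(s+1)}$ is, up to a factor, the infinite Bessel process of \cite{B1,B2}.

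\subsection{Proof of Theorem \ref{growth}}
Normalize all decomposing measures so that $\conf_*\nu^{(p)}=\BB^{(p)}$. For $p\le0$, formula \eqref{Bdef} then shows that $c=1$ in \eqref{palmeq} and that $c_{p,j}=1$ for $j\le k$.

The mass $m(R)$ is finite by \eqref{expo}. Every configuration in $\Omega$ has finitely many particles with $|x|\ge R$, so \eqref{iter} shows that $\nu^{(p+j\beta)}(\|X\|<R)>0$ for some $j$. Using \eqref{iter} again, with all the adjoined particles in $(-R,R)$, we get $m(R)>0$.

{\it Parts (1) and (2).} We first note that
\begin{equation}\label{zbound}
|\zeta_\omega(y)|\le e^{2|H_\omega(i)|}\qquad\text{if }y\in E,\ |y|\le1,\ |y|\,\|X\|\le1 .
\end{equation}
In case B the left side is at most $1$. In case A it is at most $e^{-\gamma y}$, because $0\le(1-u)e^u\le1$ for $u\le1$. By \eqref{Hi}, $|\gamma y|\le|\Re H_\omega(i)|+\Im H_\omega(i)$, and \eqref{zbound} follows.

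For $R>1$ let $Q_{j,R}$ be the measure $|\Delta(y)|^\beta\prod\rho_p(y_i)\,dy$ on the set $1/R<|y_1|<\dots<|y_j|<1$. By scaling, its mass is $I_j(R)=R^{e_j}J_j(R)$.

Since $|\Delta(t)|\le C\prod|t_i|^{i-1}$ on the ordered domain, $J_j$ is finite whenever $p+(j-1)\beta<0$. This holds for all $j<k$. If $p+(k-1)\beta=0$, integrate first over $t_1,\dots,t_{k-1}$. By dominated convergence, the result is asymptotic to $J_{k-1}|t_k|^{-1}e^{\pi b\sgn t_k}$, so $J_k(R)\sim\varsigma J_{k-1}\log R$. Also $e_j-e_{j-1}=-p-(j-1)\beta$. It follows that $I_k(R)$ has the asymptotics claimed for $m(R)$, and that $I_j(R)=o(I_k(R))$ for $j<k$.

Split $\Omega(R)$ according to the number of particles with $|x|>1$. If this number is $j<k$, then \eqref{iter}, \eqref{zbound} and \eqref{expo} bound the mass by
\[
I_j(R)\int_{\Omega(1)}e^{2j\beta|H_\omega(i)|}\,d\nu^{(p+j\beta)}=o(I_k(R)).
\]
On the remaining part, in the coordinates of \eqref{Bdef}, the measure is $\Psi\cdot(Q_{k,R}\otimes\PP^{(p+k\beta)})$, where
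\[
\Psi(y,X)=\mathbf 1_{|y_k|\|X\|<1}\prod_{i\le k}|\zeta_X(y_i)|^\beta .
\]
By \eqref{zbound} and the last assertion of Proposition \ref{gauss}, $\Psi(y,\cdot)$ is dominated by a fixed integrable function. It therefore tends to $1$ in $L_1(\PP^{(p+k\beta)})$ as $y_k\to0$. For each $\eps>0$,
\[
Q_{k,R}(|y_k|>\eps)=O(I_{k-1}(R))=o(I_k(R)).
\]
Hence $\Psi\to1$ in $L_1$ with respect to the probability measures $I_k(R)^{-1}Q_{k,R}\otimes\PP^{(p+k\beta)}$, and $y_k\to0$ in probability. This proves (1) and (2).

{\it Part (3).} For $\beta=2$, the normalized restriction of $\nu_n^{(p)}$ to $\Omega(R)$ is an orthogonal polynomial ensemble. Its Christoffel--Darboux kernel is an average of a product of two characteristic polynomials over $n-1$ particles \cite{BDS}. In the notation of \eqref{palmn}, after conjugation by $(\sgn x)^{n-1}$, the correlation kernel is
\[
\frac{c_n\sqrt{\varrho_n(x)\varrho_n(x')}}{\nu_n^{(p)}(\Omega(R))}\int_{\Omega(R)}\zeta_\omega(1/x)\,\zeta_\omega(1/x')\,d\hat\nu_n(\omega).
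\]
We have $|\zeta_\omega(y)|\le e^{|\gamma y|+\delta|y|^2/2}$. By \eqref{control} and \eqref{expo}, the contribution of $\{N>L\}$ to this integral and to $\nu_n^{(p)}(\Omega(R))$ tends to zero as $L\to\infty$, uniformly in $n$. The limiting measures do not charge $\{\|X\|=R\}$.

Vague convergence now shows that the ensembles converge weakly to $\PP_R$. It also shows that their kernels converge to the kernel in (3), boundedly on compact subsets of $E\times E$. By Hadamard's inequality, the Fredholm determinants that give the expectations of multiplicative functionals converge as well. Thus $\PP_R$ is determinantal with that kernel. \qed

\end{document}
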